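\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\ub}{\underline b}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\it #1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\title{Sharp and Second-order Size Validity of a Robust Bootstrap\\
Change Point Test in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the change point test of Yu and Chen, which calibrates the maximum of $d$
anti-symmetric $U$-statistics by a jackknife multiplier bootstrap. For kernels with
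sub-exponential parameter $D_n$, they bounded the bootstrap error by
$\{D_n^2\log^7(nd)/n\}^{1/6}$. Under fewer conditions, and with no restriction on
correlations, we prove the bound $\{D_n^2\log^3(nd)\log^3(n)/n\}^{1/2}$. In high dimensions
this is optimal in $n$, $d$ and $D_n$ up to the factor $\log^{3/2}n$. We then go beyond the
root-$n$ rate. If every five coordinates of the H\'ajek projection are non-degenerate, the
error-in-size of the same test is of order $n^{-1}$ up to logarithmic factors. The covariance
matrix may be singular and the data may be discrete: neither Cram\'er's condition nor a Stein
kernel is assumed. The order $n^{-1}$ cannot be improved, and the non-degeneracy condition
cannot be dropped.
\end{abstract}

\section{Introduction}

A basic question in change point analysis is whether independent observations
$X_1,\dots,X_n\in\R^p$ have a common distribution. We consider the null hypothesis
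\[
H_0:\ X_1,\dots,X_n \text{ are i.i.d.\ with an unknown distribution } F
\]
against a shift in location at an unknown time. Let $h:\R^p\times\R^p\to\R^d$ satisfy
$h(x,y)=-h(y,x)$. Yu and Chen \cite{YC} proposed to reject $H_0$ for large values of
\[
\ol T_n=|T_n|_\infty,\qquad T_n=c_n\sum_{i<k}h(X_i,X_k),\qquad c_n=\frac{2}{\sqrt n\,(n-1)},
\]
with a critical value computed by a jackknife multiplier bootstrap (JMB). The main examples are
the linear kernel $x-y$ and the coordinatewise sign kernel $\operatorname{sign}(x-y)$. The
latter requires no moments of $F$.

The main theorem of \cite{YC}, their Theorem 3.1, bounds the error of the JMB by a multiple of
\[
\varpi_n=\{D_n^2\log^7(nd)/n\}^{1/6},
\]
where $D_n$ controls the tails of $h$. Their Theorem 3.2 gives $n^{-1/4}$, up to logarithms,
for sub-Gaussian kernels whose H\'ajek projection has a correlation matrix with eigenvalues
bounded away from zero. In this paper we leave the test unchanged and determine its worst-case
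accuracy up to logarithms. The error-in-size is of order $n^{-1/2}$ under the conditions of
their first theorem. It is of order $n^{-1}$ under conditions weaker than those of their second.

\subsection{Literature review and our contribution}

Rates in this subsection omit logarithmic factors. For sums of independent vectors with
arbitrary correlations, Gaussian approximation over rectangles has been proved at the rates
$n^{-1/6}$ \cite{CCK17}, $n^{-1/4}$ \cite{CCKK22} and $n^{-1/3}$ \cite{GZ}. The rate $n^{-1/2}$
was first obtained under non-degeneracy conditions; see \cite{CCK23,FKLZ}. These conditions were
recently removed by Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK26} and by Lopes and
Masini \cite{LM}. The latter also treat the Gaussian multiplier bootstrap. They assume that the
sum and the difference of any two coordinates are sub-Gaussian \emph{relative to their own
standard deviations}, which does not follow from the conditions of \cite{YC}, even for bounded
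kernels. For high-dimensional $U$-statistics with symmetric kernels, \cite{Chen} and \cite{IK}
give the rates $n^{-1/6}$ and $n^{-1/4}$.

The closest work on the rate $n^{-1}$ is that of Koike \cite{Koike}. Building on Fang and Liu
\cite{FL}, he proves Edgeworth expansions and bootstrap coverage expansions for
high-dimensional sums. He assumes that the covariance matrix has eigenvalues bounded away from
zero and that the summands have Stein kernels, which excludes discrete data. In fixed
dimension, suitable unequal weights are known to give the rate $n^{-1}$ without smoothness
\cite{KS,AU}. The cancellation of $n^{-1/2}$ terms in two-sided tests is classical \cite{Hall}.

We prove three results. Theorem \ref{thm:first} gives the near root-$n$ bootstrap rate under
coordinatewise conditions alone. It takes the Gaussian approximation of sums from
\cite{CCKK26}; the new step is a concentration bound for the bootstrap distribution function.
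Theorem \ref{thm:second} gives the near $n^{-1}$ rate and does not use \cite{CCKK26}. To our
knowledge, it is the first such bound for a high-dimensional max-type bootstrap test that allows
discrete data, nonlinear kernels and singular covariance matrices. Theorem \ref{thm:lower} gives
lower bounds on the error-in-size that correspond to both results.

Section \ref{sec:boot} recalls the bootstrap and outlines the method. Section \ref{sec:main}
states the results. All proofs are in the Appendix.

\subsection{Notation}

Let $n\ge3$, $d\ge1$ and $\ell=\log(nd)$. For vectors, matrices and tensors, $|\cdot|_1$,
$|\cdot|$ and $|\cdot|_\infty$ are the entrywise $\ell^1$, $\ell^2$ and $\ell^\infty$ norms, and
$\ip{\cdot}{\cdot}$ is the entrywise inner product. We write $\ol V=|V|_\infty$. For a real
random variable, $\|\cdot\|_m$ is the $L^m$ norm and
$\|V\|_{\psi_1}=\inf\{b>0:\E e^{|V|/b}\le2\}$. The Kolmogorov distance is denoted by $\rho$. In
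$\rho(V,V'\mid X_1^n)$, the law of $V'$ is conditional on the data and the law of $V$ is
unconditional. For a rectangle $A=\prod_j[a_j,b_j]$ and $r\in\R$, put
$A^r=\prod_j[a_j-r,b_j+r]$, which may be empty. We call $A$ symmetric if $A=-A$. Gaussian
densities are denoted by $\varphi$.

\section{Bootstrap calibration}\label{sec:boot}

Let $e_1,\dots,e_n$ be standard Gaussian variables, independent of each other and of the data.
The JMB statistic of \cite{YC} and its conditional covariance matrix are
\[
T_n^\sharp=c_n\sum_{i=1}^ne_iY_i,\qquad \hat\Sigma=c_n^2\sum_{i=1}^nY_iY_i^\top,
\qquad\text{where } Y_i=\sum_{k>i}h(X_i,X_k).
\]
Let $q^\sharp$ be the conditional quantile function of $\ol T_n^\sharp$. The error-in-size at
level $\alpha$ is
\[
\mathcal E_n(\alpha)=\big|\Prob\{\ol T_n>q^\sharp(1-\alpha)\}-\alpha\big|.
\]

Assume $H_0$ and let $X,X'$ be independent with law $F$. Put $g(x)=\E h(x,X)$, $\xi_i=g(X_i)$,
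$\Gamma=\operatorname{Cov}(\xi_1)$ and $f(x,y)=h(x,y)-g(x)+g(y)$. Then $\E\xi_i=0$, and $f$ has
mean zero in each argument. With $w_i=c_n(n+1-2i)$ and $v_i=c_n(n-i)$, define
\[
L_n=\sum_iw_i\xi_i,\qquad R_n=c_n\sum_{i<k}f(X_i,X_k),\qquad L_n^\sharp=\sum_iv_ie_i\xi_i .
\]
The Hoeffding decomposition is $T_n=L_n+R_n$. We have $|w_i|\vee v_i\le2/\sqrt n$,
$\sum_iw_i^2=\frac{4(n+1)}{3(n-1)}$ and $\sum_iv_i^2=\frac{4n-2}{3(n-1)}$. Let
$Z\sim N(0,\Sigma)$ be independent of the data, where $\Sigma=(\sum_iw_i^2)\Gamma$.

The proofs rest on two observations. First, the bootstrap distribution function is the Gaussian
measure of a symmetric polyhedron in the space of multipliers. Deleting one summand replaces
this polyhedron by a coordinate section. We bound the sum of squares of these changes without
reference to the angles between facets. This replaces the entrywise comparison of $\hat\Sigma$
with $\Sigma$.

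Second, exchanging two neighbouring observations changes $T_n$ very little. For a function
$\Phi$ of the data, let $\Delta_i\Phi$ be $\Phi$ minus its value after $X_i$ and $X_{i+1}$ are
exchanged. Then $\Delta_iT_n=2c_nh(X_i,X_{i+1})$ is of order $n^{-3/2}$. Put
\[
\zeta_i=\tfrac12(w_1+\dots+w_i)(\xi_i-\xi_{i+1})=\tfrac12c_n\,i(n-i)(\xi_i-\xi_{i+1}).
\]
Since $\sum_iw_i=0$, summation by parts gives $L_n=2\sum_{i<n}\zeta_i$. The $i$th exchange
preserves the law of the data and changes the sign of $\zeta_i$. Hence, for bounded
$\R^d$-valued $\Phi$,
\begin{equation}\label{eq:swap}
\E\ip{L_n}{\Phi}=\sum_{i<n}\E\ip{\zeta_i}{\Delta_i\Phi}.
\end{equation}
This is an exchangeable pair identity in the sense of Stein \cite{Stein}. Its steps are much
smaller than $n^{-1}$, so it can take the place of the Stein kernels in \cite{FL,Koike},
whatever $F$ is.

\section{Theoretical properties}\label{sec:main}

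The conditions of \cite{YC} are as follows, for a constant $\ub>0$, a number $D_n\ge1$ and all
$j\le d$.
\begin{itemize}
\item[(A1)] $\E g_j(X)^2\ge\ub^2$.
\item[(A2)] $\E|h_j(X,X')|^{2+k}\le D_n^k$ for $k=1,2$.
\item[(A3)] $\|h_j(X,X')\|_{\psi_1}\le D_n$.
\end{itemize}
Our upper bounds do not use (A2).

\subsection{Size validity}

\begin{thm}[Size validity under arbitrary correlations]\label{thm:first}
Assume $H_0$, (A1) and (A3), and put
\[
\omega_n=\left\{\frac{D_n^2\log^3(nd)\log^3n}{n}\right\}^{1/2}.
\]
If $\gamma\in(0,1)$ and $\log(1/\gamma)\le K\log(nd)$, then with probability at least
$1-\gamma$,
\[
\rho(\ol T_n,\ol T_n^\sharp\mid X_1^n)\le C(\ub,K)\,\omega_n .
\]
Moreover, $\sup_{0<\alpha<1}\mathcal E_n(\alpha)\le C(\ub)\,\omega_n$.
\end{thm}

\begin{rmk}[Comparison with existing rates]
We have $\omega_n\le\varpi_n^3$. For bounded $D_n$, the sufficient condition
$\log d=o(n^{1/7})$ of \cite{YC} becomes $\log d=o(n^{1/3}/\log n)$. The bootstrap bound for
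sums in \cite[Theorem 2.3]{LM} is of order $n^{-1/2}\log^3(nd)\log n$ and requires the relative
sub-Gaussian condition described above. \qed
\end{rmk}

\subsection{Second-order accuracy}

For a constant $\lambda\in(0,1]$, consider the following condition.
\begin{itemize}
\item[(A4)] Every principal submatrix of order at most five of the correlation matrix of $g(X)$
has smallest eigenvalue at least $\lambda$.
\end{itemize}
This is the five-coordinate analogue of the condition in \cite{FKLZ}. It is implied by the
eigenvalue condition in \cite[Theorem 3.2]{YC}, and it allows $\Gamma$ to be singular.

\begin{thm}[Second-order size validity]\label{thm:second}
Assume $H_0$, (A1) and (A4), and let $|h|_\infty\le B$ for some $B\ge1$. Then
\[
\rho(\ol T_n,\ol Z)+\sup_{0<\alpha\le1/2}\mathcal E_n(\alpha)
\le C(\ub,\lambda)\,\frac{B^4\log^4(nd)\log n}{n}.
\]
If boundedness of $h$ is replaced by (A3), the same bound holds with $B=D_n\log(nd)$.
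\end{thm}

\begin{rmk}[The sign kernel]
For the sign kernel, $B=1$. If $F$ has continuous marginals, then $g_j(X)$ is uniform on
$[-1,1]$ and (A1) holds with $\ub^2=1/3$. The error-in-size is then $O(\log^5(nd)/n)$ under the
single assumption that the Spearman correlation matrix of $F$ satisfies (A4). \qed
\end{rmk}

\subsection{Rate optimality}

\begin{thm}[Lower bounds on the error-in-size]\label{thm:lower}
There are absolute constants $c,C_0>0$ such that the following hold under $H_0$ for
$h(x,y)=x-y$ and $n\ge C_0$.
\begin{itemize}
\item[(i)] If $d\ge n^{C_0}$ and $D_n\ge C_0$, then some distribution $F$ on $\R^d$ satisfies
(A1)--(A3) with $\ub=1$ and has
\[
\sup_{0<\alpha\le1/2}\mathcal E_n(\alpha)\ge
c\min\left\{1,\ \left(\frac{D_n^2\log^3d}{n}\right)^{1/2}\right\}.
\]
\item[(ii)] If $d=1$ and $F=N(0,1)$, then $\sup_{0<\alpha\le1/2}\mathcal E_n(\alpha)\ge c/n$.
\end{itemize}
\end{thm}

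\begin{rmk}[Interpretation of Theorem \ref{thm:lower}]
In the range of part (i), Theorem \ref{thm:first} is sharp up to $\log^{3/2}n$, and
$D_n^2\log^3d=o(n)$ is necessary for uniform size validity. Part (i) also shows that (A4) cannot
be dropped from Theorem \ref{thm:second}. Part (ii) shows that the power of $n$ in that theorem
is optimal. We do not claim that its logarithmic factors, or the number five in (A4), are
optimal. For the Gaussian approximation of sums, lower bounds of the order in (i) appear in
\cite{CCK23,CCKK26}. \qed
\end{rmk}

\appendix
\section{Proofs}

\subsection{Conventions and quoted results}

Constants $c,C$ depend only on the parameters allowed in the theorem being proved. For a random
array $V$, we write $V=\cO(a)$ if $\|\,|V|_\infty\|_{K'\ell}\le C_{K'}a$ for every fixed
$K'\ge2$. Such bounds can be added and multiplied. They imply that $|V|_\infty\le eC_{K'}a$ with
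probability at least $1-(nd)^{-K'}$. For arrays with at most $(nd)^3$ entries, it suffices to
check them entrywise. Besides standard tail inequalities and Pr\'ekopa's theorem, we use four
results.

\smallskip\noindent{\bf (F1)} (Nazarov \cite{Naz}; see \cite[Lemma A.1]{CCK17}.) If a Gaussian
vector in $\R^d$ has variances at least $\sigma^2$, it lies in $A^r\setminus A^{-r}$ with
probability at most $Cr\sqrt\ell/\sigma$. A polyhedron with at most $2d$ facets has standard
Gaussian surface area at most $C\sqrt\ell$. In particular, under (A1),
\begin{equation}\label{eq:perturb}
\rho(\ol V,\ol Z)\le\rho(\ol{V'},\ol Z)+Cr\sqrt\ell+\Prob(|V-V'|_\infty>r).
\end{equation}

\smallskip\noindent{\bf (F2)} (Rio \cite[Theorem 2.1]{Rio}.) Martingale differences satisfy
$\|\sum_id_i\|_m^2\le(m-1)\sum_i\|d_i\|_m^2$ for $m\ge2$. This has two consequences. If changing
one observation changes each entry of $V$ by at most $b$, then $V-\E V=\cO(b\sqrt{n\ell})$. If
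the functions $f_{ik}$ are bounded by $b$ and have mean zero in each argument, then two
applications give $\sum_{i<k}f_{ik}(X_i,X_k)=\cO(bn\ell)$. Thus, when $|h|_\infty\le B$,
\begin{equation}\label{eq:RN}
R_n=\cO(B\ell/\sqrt n),\qquad \max_i|N_i|_\infty=\cO(B\sqrt{n\ell}),\qquad
\text{where }N_i=Y_i-(n-i)\xi_i .
\end{equation}
For the bound on $N_i$, condition on $X_i$.

\smallskip\noindent{\bf (F3)} (Boucheron, Bousquet, Lugosi and Massart
\cite[Theorems 2 and 4]{BBLM}.) Let $V$ be a real function of independent variables, and let
$V_i'$ be its value when the $i$th variable is replaced by an independent copy. Suppose
$V-V_i'\le d_i$, where $d_i\ge0$ is a function of the original variables. Then for $m\ge2$,
\[
\|V-\E V\|_m\le C\sqrt m\,\Big\|\sum_id_i^2\Big\|_{m/2}^{1/2}+Cm\,\big\|\max_id_i\big\|_m .
\]

\smallskip\noindent{\bf (F4)} (Chernozhukov, Chetverikov, Kato and Koike
\cite[Theorem 1]{CCKK26}.) Let $\eta_i$ be independent centered vectors in $\R^d$ with
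$|\eta_i|_\infty\le b$, whose sum has a covariance matrix $S$ with unit diagonal. Suppose that
$\sum_i\E[\eta_{ij}^2\eta_i\eta_i^\top]\preceq s_4S$ and
$\sum_i\E[\eta_{ij}^2]\E[\eta_i\eta_i^\top]\preceq s_4S$ for all $j$. Then the probabilities of
any rectangle under $\sum_i\eta_i$ and $N(0,S)$ differ by at most
\[
C\log^{3/2}(ed)\big[b+\{s_4(1+\log_+(1/b))\}^{1/2}\big].
\]

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem \ref{thm:first}]
We may assume that $\omega_n$ is below a small constant, so that $n$ is large.

\step{Step 1. Truncation and linearization.}
Put $B=2D_n\log n$. Clip each coordinate of $h$ to $[-B,B]$ to obtain an anti-symmetric kernel
$\tilde h$, and let $r=h-\tilde h$. By (A3), $\Prob(|r_j(X,X')|>u)\le2n^{-2}e^{-u/D_n}$ for
$u\ge0$. Hence
\[
\E r_j^2\le4D_n^2n^{-2},\qquad \E e^{|r_j|/(2D_n)}\le1+2n^{-2}.
\]
By the first bound, $\tilde h$ satisfies (A1) with $\ub/2$. Let
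$U_j=\binom n2^{-1}\sum_{i<k}|r_j(X_i,X_k)|$. This is an average of means of
$\lfloor n/2\rfloor$ i.i.d.\ terms, so Jensen's inequality gives
$\E\exp\{\lfloor n/2\rfloor U_j/(2D_n)\}\le e$. Therefore $U=\max_jU_j=\cO(D_n\ell/n)$. Clipping
changes each coordinate of $T_n$ by at most $\sqrt nU$, and each coordinate of $T_n^\sharp$ by
at most $\sqrt nU\max_i|e_i|$.

In the rest of this proof, $\xi_i,N_i,L_n,L_n^\sharp,\Sigma$ and $Z$ refer to $\tilde h$. Given
the data, $c_n\sum_ie_iN_i$ is Gaussian, with standard deviations $\cO(B\sqrt{\ell/n})$ by
\eqref{eq:RN}. Thus, for $r_0=CB\ell/\sqrt n$,
\begin{equation}\label{eq:lin}
\Prob(|T_n-L_n|_\infty>r_0)\le1/n,\qquad
\Prob(|T_n^\sharp-L_n^\sharp|_\infty>r_0\mid X_1^n)\le1/n,
\end{equation}
where the second bound holds with probability at least $1-\gamma/2$. Note that
$r_0\sqrt\ell\le C\omega_n$.

\step{Step 2. Unconditional Gaussian approximation.}
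Let $\tilde e_i=e_i\mathbf 1\{|e_i|\le3\sqrt{\log n}\}$. After standardizing the coordinates,
(F4) applies to $\sum_iw_i\xi_i$ and to $\sum_iv_i\tilde e_i\xi_i$ with $b=CB\sqrt{(\log n)/n}$
and $s_4=CB^2/n$. The second sum equals $L_n^\sharp$ outside an event of probability $1/n$. Its
covariance matrix is a scalar multiple $1+O(1/n)$ of $\Sigma$, and by \eqref{eq:perturb} this
factor costs at most $C\ell/n$. Hence
\begin{equation}\label{eq:uncond}
\rho(\ol L_n,\ol Z)+\rho(\ol L_n^\sharp,\ol Z)\le C\omega_n,
\end{equation}
where the law of $\ol L_n^\sharp$ is unconditional.

\step{Step 3. Concentration of the bootstrap distribution.}
Fix $x>0$ and put $G=\Prob(\ol L_n^\sharp\le x\mid X_1^n)$. Let $G_i$ be the same probability
with the $i$th summand deleted. Let $G_i'$ be the same probability with $X_i$ replaced by an
independent copy. Anderson's inequality gives $G\le G_i$ and $G_i'\le G_i$.

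Let $\Omega$ be the event that $\sum_iv_i^2\xi_{ij}^2\ge\ub^2/6$ for all $j$. Each of these sums
has mean at least $\ub^2/3$ and terms in $[0,4B^2/n]$. By Chernoff's bound,
$\Prob(\Omega^c)\le de^{-cn/B^2}\le de^{-c\ell^3}$. On $\Omega$, the unit vectors $\nu_j$
proportional to $(v_i\xi_{ij})_{i\le n}$ satisfy $|\nu_j|_\infty\le b$, where now
$b=CB/\sqrt n\le1/2$.

Take $\eta=C_1b\sqrt\ell$ as in Lemma \ref{lem:section}, and put $d_i=G_i\vee\eta-G\vee\eta$.
On $\Omega$, that lemma gives $\max_id_i\le\eta$ and $\sum_id_i^2\le Cb^2\ell^2$. On $\Omega^c$
we use $d_i\le1$. For $m=K'\ell$ we have $\Prob(\Omega^c)^{1/m}\le C/n$. So (F3), applied to
$V=-(G\vee\eta)$, yields
\[
\|G-\E G\|_m\le2\eta+C\sqrt m\,b\ell+Cmb\sqrt\ell\le Cb\,\ell^{3/2}\le C\omega_n .
\]
Take a union bound over the quantiles $x$ of $\ol Z$ of orders $1/n,\dots,(n-1)/n$. By
\eqref{eq:uncond} and monotonicity in $x$, we get
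$\rho(\ol Z,\ol L_n^\sharp\mid X_1^n)\le C\omega_n$ with probability at least $1-\gamma/2$.

By \eqref{eq:perturb} and \eqref{eq:lin}, it follows that $\rho(\ol T_n,\ol Z)\le C\omega_n$,
and that $\rho(\ol Z,\ol T_n^\sharp\mid X_1^n)\le C\omega_n$ with probability at least
$1-\gamma$. This proves the first assertion. On the same event, $q^\sharp(1-\alpha)$ lies
between the quantiles of $\ol Z$ of orders $1-\alpha\pm C\omega_n$, read as $\pm\infty$ when the
order is outside $(0,1)$. Taking $\gamma=1/n$ proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
We may assume that the claimed rate is below a small constant.

\step{Step 1. Reductions.}
Under (A3), clip $h$ at $4D_n\ell$. With probability at least $1-1/n$, this changes no
$h(X_i,X_k)$. It changes each $g_j$ by at most $1/n$ in $L^2$, so (A1) and (A4) persist with
halved constants. The two versions of $Z$ can be coupled so that their difference is
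$\cO(\sqrt\ell/n)$, which costs $C\ell/n$ in \eqref{eq:perturb}. It therefore suffices to treat
bounded kernels.

Divide $h_j$ by $\Sigma_{jj}^{1/2}$. This changes $B$ by at most a constant factor and turns
centered cubes into symmetric rectangles. We now work in the setting
\begin{equation}\label{eq:setting}
\Sigma_{jj}=1,\qquad |h|_\infty\le B,\qquad B\ge1,\qquad \delta=B^2\sqrt{\ell/n},\qquad
\eps=\delta\ell,\qquad \eps^2\ell\log n\le c .
\end{equation}
The claimed rate is $\eps^2\ell\log n$. For a rectangle $A$ and $s\in[\eps^4,1)$, put
\[
t=\sqrt{1-s},\qquad \phi(x)=\phi_s(x)=\Prob(tx+\sqrt sZ\in A).
\]
By Lemma \ref{lem:deriv}(a) and scaling, for $1\le r\le4$,
\begin{equation}\label{eq:phi}
|\nabla^r\phi(x)|_1\le Ct(\ell/s)^{r/2}
\big\{\Prob(tx+\sqrt sZ\in A^{\sqrt s}\setminus A)+n^{-2}\big\}\le Ct(\ell/s)^{r/2}.
\end{equation}
We call a random matrix a \emph{local sum} if it has the form $\sum_{i<n}\Psi_i(X_i,X_{i+1})$
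with $\E\Psi_i=0$ and $|\Psi_i|_\infty\le CB^2/n$. By (F2), every local sum is $\cO(\delta)$.

\step{Step 2. Gaussian approximation to a randomly rescaled statistic.}
Let $M$ be a deterministic matrix with $|M|_1\le C$. Put $Q=\ip{M}{\hat\Sigma-\Sigma}$ and
$W=(1-Q)T_n$. We claim that for every symmetric rectangle $A$,
\begin{equation}\label{eq:key}
|\Prob(W\in A)-\Prob(Z\in A)|\le C\eps^2\ell\log n .
\end{equation}
The function $I(s)=\E\phi_s(W)$ tends to $\Prob(Z\in A)$ as $s\to1$. The heat equation gives
\begin{equation}\label{eq:interp}
-2t^2I'(s)=\E\ip{W}{\nabla\phi(W)}-\E\ip{\Sigma}{\nabla^2\phi(W)}.
\end{equation}
Write $a\approx b$ if $|a-b|\le Ct\eps^2\ell/s$. By Lemma \ref{lem:moment},
$W-L_n=R_n-QT_n=\cO(\delta\sqrt\ell)$. We use three rules:
\begin{align}
\E\ip{V}{\nabla^r\phi(W)}&\approx0
&&\text{if }V=\cO(\delta^2\ell),\ r=1,2,\label{eq:r1}\\
\E\ip{V}{\nabla\phi(W)}&\approx\E\ip{V}{\nabla\phi(L_n)}
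&&\text{if }V=\cO(\delta\sqrt\ell),\label{eq:r2}\\
\E\ip{V}{\nabla^2\phi(W)}&\approx\E\ip{V}{\nabla^2\phi(L_n)}
&&\text{if }V=\cO(\delta).\label{eq:r3}
\end{align}
The first two follow from \eqref{eq:phi}. For the third, suppose first that $\sqrt s\le\eps$.
Then Lemma \ref{lem:local} with $r=2$ bounds each side by $Ct\eps^2\ell/s$. If $\sqrt s>\eps$,
integrate along the segment from $L_n$ to $W$ and use that lemma with $r=3$. The difference is
at most $C\delta^2\sqrt\ell\cdot t(\ell/s)^{3/2}\ell\sqrt s=Ct\eps^2\ell/s$.

Put $\Phi=(1-Q)\nabla\phi(W)$, so that $\ip{W}{\nabla\phi(W)}=\ip{L_n}{\Phi}+\ip{R_n}{\Phi}$.
By \eqref{eq:r1}, \eqref{eq:r2} and Lemma \ref{lem:parity},
\[
\E\ip{R_n}{\Phi}\approx\E\ip{R_n}{\nabla\phi(L_n)}\approx0 .
\]
To the other term we apply \eqref{eq:swap}. We have the exact identities
\begin{align*}
\Delta_iW&=(1-Q+\Delta_iQ)\Delta_iT_n-T_n\Delta_iQ,\\
\Delta_i\Phi&=(1-Q+\Delta_iQ)\{\nabla\phi(W)-\nabla\phi(W-\Delta_iW)\}-\nabla\phi(W)\Delta_iQ .
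\end{align*}
Lemma \ref{lem:moment} gives $\Delta_iW=\cO(Bn^{-3/2})$, and we have
$\sum_i|\zeta_i|_\infty\le CBn^{3/2}$. Expand the term in braces to first order. By Lemma
\ref{lem:local} and $\sqrt s\ge\eps^2$, the Taylor remainders contribute at most
\[
CB^3n^{-3/2}\,t(\ell/s)^{3/2}\ell(\sqrt s+\eps)\le Ct\delta^3\ell/(\eps s)\approx0 .
\]
Consequently,
\begin{equation}\label{eq:ibp}
\E\ip{L_n}{\Phi}\approx\E\ip{\tau}{\nabla^2\phi(W)}-\E\ip{\kappa}{\nabla\phi(W)},
\end{equation}
where $\tau=\sum_i(1-Q+\Delta_iQ)\zeta_i(\Delta_iW)^\top$ and $\kappa=\sum_i\zeta_i\Delta_iQ$.

Let $\tau_0=\sum_i\zeta_i(\Delta_iT_n)^\top
=c_n^2\sum_ii(n-i)(\xi_i-\xi_{i+1})h(X_i,X_{i+1})^\top$. Its mean is
$2c_n^2\sum_ii(n-i)\Gamma=\Sigma$, so $\tau_0-\Sigma$ is a local sum. Put $\kappa_0=\E\kappa$.
By Lemma \ref{lem:moment},
\[
\tau=(1-Q)^2\tau_0-(1-Q)\kappa T_n^\top+\cO(B^4n^{-2})
=\Sigma+\Psi-\kappa_0L_n^\top+\cO(\delta^2).
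\]
Here $\Psi=\tau_0-\Sigma-2\ip{M}{\Psi'}\Sigma$ is a local sum, with $\Psi'$ as in that lemma,
and $\kappa_0L_n^\top=\cO(\delta)$. Inserting this into \eqref{eq:ibp} and using
\eqref{eq:r1}--\eqref{eq:r3}, we obtain from \eqref{eq:interp}
\[
-2t^2I'(s)\approx\E\ip{\Psi}{\nabla^2\phi(L_n)}
-\ip{\kappa_0}{\E[\nabla^2\phi(L_n)L_n+\nabla\phi(L_n)]}.
\]
The function $\phi$ is even, and reversing the order of the data changes $L_n$ to $-L_n$. So the
last expectation is zero. The first term is $\approx0$ by Lemma \ref{lem:parity}. Therefore
$|I'(s)|\le C\eps^2\ell/(s\sqrt{1-s})$. Since $\eps\ge n^{-1/2}$, integration gives
\[
\big|\Prob(\sqrt{1-\eps^4}\,W+\eps^2Z\in A)-\Prob(Z\in A)\big|\le C\eps^2\ell\log n .
\]
With probability at least $1-1/n$, the vector $\sqrt{1-\eps^4}\,W+\eps^2Z$ is within
$r=C\eps^2\sqrt\ell$ of $W$ in every coordinate. Applying the last bound to $A^{\pm r}$ and using
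(F1) proves \eqref{eq:key}. The choice $M=0$ gives the bound on $\rho(\ol T_n,\ol Z)$.

\step{Step 3. The bootstrap critical value.}
In this step, maxima and quantiles are in the original units. For $\beta\in[1/(2n),3/5]$, define
$q_\beta$ by $\Prob(\ol Z>q_\beta)=\beta$. Let $A$ be the standardized version of
$[-q_\beta,q_\beta]^d$, and let $\mathsf H$ be the Hessian of $x\mapsto\Prob(x+Z\in A)$ at $0$.
By Lemma \ref{lem:deriv}(b), there is a matrix $M$ with $|M|_1\le C$ and
$\mathsf H=2\ip{\Sigma}{\mathsf H}M$. Put $Q_\beta=\ip{M}{\hat\Sigma-\Sigma}$ and
$S=(1-Q_\beta)^2\hat\Sigma$.

Work on the event $|\hat\Sigma-\Sigma|_\infty\le C\delta$, which has probability at least
$1-1/n$. Then
\[
S-\Sigma=\hat\Sigma-\Sigma-2Q_\beta\Sigma+O(\delta^2)\ \text{ entrywise},\qquad
\ip{\hat\Sigma-\Sigma-2Q_\beta\Sigma}{\mathsf H}=0 .
\]
For $u\in[0,1]$, let $\pi(u)$ be the probability of $A^c$ under $N(0,\Sigma+u(S-\Sigma))$. Lemma
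\ref{lem:deriv}(a) applies along this segment. Together with the heat equation, it gives
\[
|\pi'|\le C\eps(\pi+n^{-2}),\qquad|\pi''|\le C\eps^2(\pi+n^{-2}),\qquad
|\pi'(0)|=\tfrac12|\ip{S-\Sigma}{\mathsf H}|\le C\delta^2\ell\beta .
\]
Since $\pi(0)=\beta$, Gronwall's inequality gives $\pi\le C\beta$. Taylor's formula then yields
\[
\big|\Prob\{(1-Q_\beta)\ol T_n^\sharp>q_\beta\mid X_1^n\}-\beta\big|
=|\pi(1)-\beta|\le C_2\eps^2\beta .
\]
For $\alpha\in[1/n,1/2]$, apply this with $\beta_\pm=\alpha(1\pm2C_2\eps^2)$. We get
\[
\frac{q_{\beta_+}}{1-Q_{\beta_+}}\le q^\sharp(1-\alpha)\le\frac{q_{\beta_-}}{1-Q_{\beta_-}} .
\]
By \eqref{eq:key}, the probability that $(1-Q_{\beta_\pm})\ol T_n>q_{\beta_\pm}$ is within
$C\eps^2\ell\log n$ of $\beta_\pm$. Hence $\mathcal E_n(\alpha)\le C\eps^2\ell\log n$. The case
$\alpha<1/n$ follows because the rejection probability is monotone in $\alpha$.
\end{proof}

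\begin{proof}[Proof of Theorem \ref{thm:lower}]
(i) We construct two models and show that the test cannot be accurate in both. For a small
constant $c_0$, and then $C_0$ large, put
\[
k=\lfloor(\log_4d)\wedge c_0n^{1/3}\rfloor,\qquad B=(D_n/C_0)\wedge(n/k^3)^{1/2}\ge1 .
\]
Then $k$ exceeds a large multiple of $\log n$. It suffices to prove a lower bound of order
$B(k^3/n)^{1/2}$.

\step{Step 1. Two models.}
In Model 0, the coordinates of $X$ are independent random signs
$\epsilon_1,\dots,\epsilon_{2^k}$. Let $U$ be independent of these signs, with
$\Prob(U=a)=1/(20n)$ for $a=1,\dots,k$ and $U=0$ otherwise. In Model 1, the coordinates are
$\epsilon_j+B\sigma_U$, indexed by $j\le2^k$ and $\sigma\in\{-1,1\}^k$, with $\sigma_0=0$. We
repeat coordinates to reach dimension $d$. Since $B^2k\le n$, both models satisfy (A1)--(A3).

Couple the models through the signs and the multipliers, and mark Model 0 by the index $0$.
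Maximizing over $\sigma$ gives $\ol T_n=\ol T_{n,0}+BV$ and
$\ol T_n^\sharp\le\ol T_{n,0}^\sharp+BV^\sharp$, where
\[
V=\sum_{a=1}^k\Big|\sum_{i:U_i=a}w_i\Big|,\qquad
V^\sharp=\sum_{i:U_i\ne0}\big(v_i|e_i|+c_n|e_1+\dots+e_{i-1}|\big).
\]
Let $\mu=k/(20\sqrt n)$, and note that $\sum_i|w_i|\ge\sum_iv_i=\sqrt n$. Counting only the
values $a$ that occur exactly once gives $\E V\ge0.95\mu$. The Doob martingale of $V$ has
increments at most $C/\sqrt n$ and total conditional variance at most $Ck/n$. By Freedman's
inequality, $\Prob(V<0.9\mu)\le e^{-ck}$.

The first part of $V^\sharp$ has mean $\sqrt{2/\pi}\,\mu<0.8\mu$. By Bernstein's inequality, it
exceeds $0.84\mu$ with probability at most $e^{-ck}$. The second part is at most
$Ck\sqrt{\log n}/n\le0.01\mu$ outside an event of probability $e^{-ck}+n^{-3}$. Thus
$\Prob(V^\sharp>0.85\mu)\le n^{-2}$. By Markov's inequality, with probability at least $1-2/n$,
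\begin{equation}\label{eq:gap}
\ol T_n\ge\ol T_{n,0}+0.9B\mu,\qquad q^\sharp(3/4)\le q_0^\sharp(3/4+1/n)+0.85B\mu .
\end{equation}

\step{Step 2. Comparison of the two tests.}
Consider the $2^k$ distinct coordinates of Model 0. By Lemma \ref{lem:moment},
$|\hat\Sigma-\Sigma|_\infty\le C\sqrt{k/n}$ with probability at least $1-1/n$. On this event,
Lemma \ref{lem:deriv}(a) and the heat equation give
$\rho(\ol Z_0,\ol T_{n,0}^\sharp\mid X_1^n)\le C(k^3/n)^{1/2}\le0.05$. The vector $Z_0$ has $2^k$
i.i.d.\ Gaussian coordinates, so the $0.75$ and $0.95$ quantiles of $\ol Z_0$ differ by at most
$C/\sqrt k$. Hence $q_0^\sharp(0.9)-q_0^\sharp(0.8)\le C/\sqrt k$.

By Pr\'ekopa's theorem, the conditional distribution function of $\ol T_{n,0}^\sharp$ is
log-concave. So $u\mapsto q_0^\sharp(e^u)$ is convex, and $q_0^\sharp$ is
$C/\sqrt k$-Lipschitz on $[0.5,0.8]$. For $\eta=cB(k^3/n)^{1/2}\le1/4$, this gives
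\[
q_0^\sharp(3/4+1/n)\le q_0^\sharp(3/4-\eta)+0.05B\mu .
\]
Combine this with \eqref{eq:gap}. Outside an event of probability $3/n$, rejection at level
$1/4+\eta$ in Model 0 implies rejection at level $1/4$ in Model 1. The two errors-in-size
therefore sum to at least $\eta-3/n\ge\eta/2$.

\medskip
(ii) The Helmert contrasts $Y_i=(n-i)X_i-\sum_{k>i}X_k$, $i<n$, are independent centered
Gaussian variables with variances $(n-i)(n-i+1)$. Hence
$S=T_n/\hat\Sigma^{1/2}=\sum_ia_i\epsilon_i$, where $a_i=|Y_i|/(\sum_kY_k^2)^{1/2}$ and the
$\epsilon_i$ are independent random signs, independent of $(a_i)$. The test compares $|S|$ with
the quantiles of $|N|$, where $N\sim N(0,1)$.

Fix a smooth, even, nonzero function $\chi\ge0$ with compact support in $\{|x|>3\}$. Then
$\E\chi^{(4)}(N)=\E[(N^4-6N^2+3)\chi(N)]>0$. Given $(a_i)$, replace the signs by Gaussian
variables one at a time and expand to sixth order. This gives
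\[
\E\chi(N)-\E[\chi(S)\mid(a_i)]
=\sum_ia_i^4\Big\{\tfrac1{12}\E\chi^{(4)}(N)+O\big(\max_ka_k^2\big)\Big\}.
\]
Here the expectation of $\chi^{(4)}$ at each hybrid sum has been replaced by $\E\chi^{(4)}(N)$,
using the same replacement argument. We have $\sum_ia_i^4\ge1/n$, and
$\max_ka_k^2\le C(\log n)/n$ with probability at least $1-n^{-2}$. So
$\E\chi(N)-\E\chi(S)\ge c/n$. Integration by parts bounds the left side by
$C\sup_{x\ge3}|\Prob(|S|>x)-\Prob(|N|>x)|\le C\sup_{\alpha\le1/2}\mathcal E_n(\alpha)$.
\end{proof}

\subsection{Lemmas for Gaussian measures of polyhedra}

Facet estimates related to the one in the next proof appear in \cite{GZ,LM}. The divergence
theorem was used on such polyhedra in \cite{FKLZ}.

\begin{lem}[Coordinate sections]\label{lem:section}
Let $\mathcal K=\{y\in\R^n:|\ip{\nu_j}{y}|\le t_j,\ j\le d\}$, where $t_j>0$, $|\nu_j|=1$ and
$|\nu_j|_\infty\le b\le1/2$. Let $G=\Prob\{(e_1,\dots,e_n)\in\mathcal K\}$, and let $G_i$ be the
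same probability with $e_i$ replaced by $0$. There are absolute constants $C_1,C$ such that, with
$\eta=C_1b\sqrt\ell$ and $d_i=G_i\vee\eta-G\vee\eta$,
\[
0\le d_i\le\eta,\qquad\sum_id_i^2\le Cb^2\ell^2 .
\]
\end{lem}

\begin{proof}
Let $\psi(r)$ be the probability with $e_i$ replaced by $r$. This function is even, and it is
log-concave by Pr\'ekopa's theorem. By (F1), it is $\eta/2$-Lipschitz for a suitable $C_1$.
Since $G_i=\psi(0)$ and $G=\E\psi(e_i)$, we get $0\le d_i\le G_i-G\le\eta$. Integration by parts
gives
\[
G_i-G=2\int_0^\infty|\psi'(r)|\,\Prob(e_i>r)\,dr,\qquad
m_i:=\int_{\mathcal K}(1-y_i^2)\varphi(y)\,dy=2\int_0^\infty|\psi'(r)|\,r\varphi(r)\,dr .
\]
We claim that $d_i\le Cm_i$. If $G_i\le\eta$, then $d_i=0$. Otherwise $\psi(1)\ge\psi(0)/2$.
Since $|\psi'|/\psi$ is nondecreasing on $[0,1]$, we have $|\psi'(r)|\le2|\psi'(r+1/2)|$ for
almost every $r\in[0,1/2]$. For $r\ge1/2$ we have $\Prob(e_i>r)\le4r\varphi(r)$. These two
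bounds prove the claim.

Apply the divergence theorem to $\partial_i(y_i\varphi)=(1-y_i^2)\varphi$. It gives
$m_i=\sum_E\nu_{E,i}\int_Ey_i\varphi$, where $E$ runs over the facets of $\mathcal K$ and
$\nu_E$ is the outer unit normal. Hence
\[
\Big(\sum_im_i^2\Big)^{1/2}\le b\sum_E\Big|\int_Ey\,\varphi\Big| .
\]
Suppose the hyperplane of $E$ is at distance $a$ from the origin, and $E$ has Gaussian measure
$\pi_E$ within that hyperplane. Its Gaussian surface measure is $\mu_E=\varphi(a)\pi_E$. The
Gaussian barycenter of $E$ has normal component $a$. Its tangential component has length at most
$\{2\log(1/\pi_E)\}^{1/2}$, by Jensen's inequality applied to the Gaussian moment generating
function. Thus $|\int_Ey\varphi|\le\mu_E\{2\log(1/\mu_E)\}^{1/2}$. The facets with
$\mu_E\ge(nd)^{-2}$ contribute at most $C\sqrt\ell\sum_E\mu_E\le C\ell$, by (F1). The remaining
facets, at most $2d$ in number, contribute at most $C$.
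\end{proof}

Part (a) below follows Nazarov's argument, which \cite{FKLZ} carried out for derivatives up to
order three. We need five derivatives, and a bound that retains the probability of a boundary
layer.

\begin{lem}[Derivatives of rectangle probabilities]\label{lem:deriv}
Let $S$ be a covariance matrix with $S_{jj}\le2$. Suppose that its principal submatrices of order
at most five have eigenvalues at least $\lambda/2$. For $Z_S\sim N(0,S)$ and a rectangle $A$, put
$G(x)=\Prob(x+Z_S\in A)$.
\begin{itemize}
\item[(a)] The function $G$ is of class $C^4$, and for $1\le r\le4$,
\[
|\nabla^rG(x)|_1\le C\ell^{r/2}\{\Prob(x+Z_S\in A^1\setminus A)+n^{-2}\}.
\]
Moreover, $|\nabla^4G(x)-\nabla^4G(x')|_1\le C\ell^{5/2}|x-x'|_\infty$.
\item[(b)] If $S$ has unit diagonal, $A$ is symmetric and $G(0)>0.39$, then
$|\nabla^2G(0)|_1\le C|\ip{S}{\nabla^2G(0)}|$.
\end{itemize}
\end{lem}

\begin{proof}
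It suffices to treat invertible $S$ and to prove the display in (a) for $r\le5$. The general case
follows by applying this to $(1-u)S+uI$, letting $u\downarrow0$, and using the Arzel\`a--Ascoli
theorem. By translating $A$, we may take $x=0$.

(a) A face of $A$ is given by a nonempty set $J\subset\{1,\dots,d\}$ and signs
$\sigma\in\{-1,1\}^J$. The signs select a lower or upper endpoint $y_j$ for each $j\in J$. Let
$\mu_{J,\sigma}$ be the integral of the density $\varphi_S$ over this face. Regression on the
coordinates in $J$ gives
\[
\mu_{J,\sigma}=\varphi_{S_J}(y_J)\,
\Prob\big(a_k\le\ip{\beta_k}{y_J}+\tilde Z_k\le b_k\ \text{for all }k\notin J\big),
\qquad\beta_k=S_J^{-1}S_{Jk},
\]
where the $\tilde Z_k$ are the residuals. For $|J|\le5$, the entries of $S_J^{-1}$ and $\beta_k$
are bounded. For $k\notin J$, put
$\mu^k=\mu_{J\cup\{k\},(\sigma,1)}-\mu_{J\cup\{k\},(\sigma,-1)}$. The derivative of
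$\mu_{J,\sigma}$ under translation of the $j$th side of $A$ is
\begin{equation}\label{eq:facederiv}
\mu^j\quad\text{if }j\notin J,\qquad\quad
-(S_J^{-1}y_J)_j\,\mu_{J,\sigma}-\sum_{k\notin J}\beta_{kj}\mu^k\quad\text{if }j\in J .
\end{equation}
By induction, $\partial_{j_1}\cdots\partial_{j_r}G(0)$ is a sum over the faces with
$J\supset\{j_1,\dots,j_r\}$ and $|J|\le r$. Each term is $\mu_{J,\sigma}$ times a polynomial in
$y_J$ of degree at most $r-|J|$. The coefficients stay bounded, because in each differentiation a
face receives contributions from at most six faces. Each face occurs for at most $5^5$
multi-indices. Therefore
\begin{equation}\label{eq:facesum}
|\nabla^rG(0)|_1\le C\sum_{|J|\le r,\ \sigma}(1+|y_J|)^{r-|J|}\mu_{J,\sigma}.
\end{equation}

For a face with $|J|\le5$, consider the points $z+Su$ such that $z$ is in the relative interior
of the face, $u$ is supported on $J$, and $0<\sigma_ju_j\le\{10(1+|y_J|)\}^{-1}$ for $j\in J$. In
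the inner product defined by $S^{-1}$, the nearest point of $A$ to $z+Su$ is $z$. So these sets
are disjoint for different faces, and they lie in $A^1\setminus A$. The map $(z,u)\mapsto z+Su$
has Jacobian $\det S_J\ge c$. Also
$\varphi_S(z+Su)=\varphi_S(z)\exp(-\ip{u}{z}-u^\top Su/2)\ge c\varphi_S(z)$. Hence
\begin{equation}\label{eq:cones}
\sum_{|J|\le5,\ \sigma}(1+|y_J|)^{-|J|}\mu_{J,\sigma}\le C\,\Prob(Z_S\in A^1\setminus A).
\end{equation}
Use \eqref{eq:cones} for the terms of \eqref{eq:facesum} with $|y_J|\le C_3\sqrt\ell$. There are
at most $Cd^5$ other terms, and $\mu_{J,\sigma}\le Ce^{-|y_J|^2/20}$. For large $C_3$, these terms
sum to at most $Cn^{-2}$. This proves (a).

(b) Write $A=\prod_j[-x_j,x_j]$. Since $G(0)>0.39$, every $x_j$ exceeds $1/2$. Let $\mu_j$ be the
total mass of the two faces with $J=\{j\}$. Differentiate $\Prob(Z_S\in uA)$ at $u=1$, once by
moving the faces and once by the heat equation. This gives
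\[
a:=\sum_jx_j\mu_j=-\ip{S}{\nabla^2G(0)} .
\]
Put $a_2=\sum_{|J|=2,\sigma}\mu_{J,\sigma}$. By \eqref{eq:facesum}, it suffices to show that
$a_2\le Ca$. The function $\psi(r)=\Prob(Z_S\in A^r)$ is log-concave. By \eqref{eq:facederiv},
\[
\psi'(0)=\sum_j\mu_j,\qquad
\psi''(0)=-a+2\sum_{j<k}\sum_\sigma(1-\sigma_j\sigma_kS_{jk})\mu_{\{j,k\},\sigma}
\ge-a+\lambda a_2 .
\]
On the other hand, log-concavity, the Cauchy--Schwarz inequality and \eqref{eq:cones} give
\[
\psi''(0)\le\psi'(0)^2/\psi(0)\le3a\sum_j\mu_j/x_j\le Ca.\qedhere
\]
\end{proof}

\subsection{Lemmas for the second-order approximation}

In this subsection we assume (A4) and \eqref{eq:setting}, and we use the notation from the proof
of Theorem \ref{thm:second}. Lemma \ref{lem:moment} needs only $\delta\le1$ in place of the last
condition in \eqref{eq:setting}.

\begin{lem}[Moment bounds]\label{lem:moment}
We have $L_n=\cO(\sqrt\ell)$, $T_n=\cO(\sqrt\ell)$ and $R_n=\cO(\delta\sqrt\ell)$. There is a
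local sum $\Psi'$ with $\hat\Sigma-\Sigma=\Psi'+\cO(\delta^2)$. Moreover,
\[
Q=\cO(\delta),\qquad|\Delta_iQ|\le CB^2n^{-2},\qquad|\E\kappa|_\infty\le C\delta/\sqrt\ell,
\qquad\kappa-\E\kappa=\cO(\delta^2/\sqrt\ell).
\]
\end{lem}

\begin{proof}
The first three bounds follow from Bernstein's inequality and \eqref{eq:RN}. Next,
\[
\hat\Sigma=\sum_iv_i^2\xi_i\xi_i^\top+c_n\sum_iv_i(\xi_iN_i^\top+N_i\xi_i^\top)
+c_n^2\sum_iN_iN_i^\top .
\]
The first sum equals $\Sigma+O(1/n)$ plus a local sum. The last is $\cO(B^2\ell/n)$ by
\eqref{eq:RN}. The middle sum consists of the terms $c_nv_i\xi_i\{h(X_i,X_k)-\xi_i\}^\top$,
$i<k$, and their transposes. These terms are bounded by $CB^2n^{-2}$ and have mean zero given
$X_i$. Their conditional means given $X_k$ add up to a local sum. What remains has mean zero in
each argument, so it is $\cO(B^2\ell/n)$ by (F2). This proves the expansion of $\hat\Sigma$, and
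hence $Q=\cO(\delta)$.

The $i$th exchange affects only $Y_i$ and $Y_{i+1}$. A direct computation gives
\[
\Delta_i\hat\Sigma=c_n^2\{h(X_i,X_{i+1})P_i^\top+P_ih(X_i,X_{i+1})^\top\},\qquad
P_i=\sum_{k>i+1}\{h(X_i,X_k)+h(X_{i+1},X_k)\}.
\]
Hence $|\Delta_iQ|\le CB^2n^{-2}$. Since $\E|\xi_{ij}|\le1$, this gives
$|\E\kappa|_\infty\le CB^2/\sqrt n$. Changing one observation changes at most two terms of
$\kappa$ by up to $CB^3n^{-3/2}$, and every other term by at most $CB^3n^{-5/2}$. By (F2),
$\kappa-\E\kappa=\cO(B^3\sqrt\ell/n)$.
\end{proof}

For $a=1,2,3$, let $\cI_a=\{i:\min(i,n+1-i)\equiv a \pmod 3\}$, and let $\cI_0=\{1,\dots,n\}$.
Each of these four sets $\cI$ is invariant under $i\mapsto n+1-i$ and has gaps of length at most
six. Put $L_\cI=\sum_{i\in\cI}w_i\xi_i$. Its covariance matrix is $\vartheta\Sigma$ for some
$\vartheta\in[c,1]$. Let $Z_\cI\sim N(0,\vartheta\Sigma)$. For $u\in[0,1]$, define
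\[
\phi^u(x)=\E\phi(x+\sqrt uZ_\cI)=\Prob\big(tx+(s+t^2\vartheta u)^{1/2}Z\in A\big).
\]
Since $s+t^2\vartheta u\ge c(s+u)$, Lemma \ref{lem:deriv}(a) gives
\begin{equation}\label{eq:phiu}
\sup_x|\nabla^r\phi^u(x)|_1\le Ct\{\ell/(s+u)\}^{r/2},\qquad1\le r\le5 .
\end{equation}
For $r=5$, this is understood as a Lipschitz bound on $\nabla^4\phi^u$.

\begin{lem}[Gaussian replacement of a block]\label{lem:block}
For each of the four sets $\cI$, every rectangle $A$ and every $x\in\R^d$,
\[
\big|\E\nabla^r\phi(x+L_\cI)-\nabla^r\phi^1(x)\big|_1\le
\begin{cases}C\eps\log n,&r=0,\\ Ct\eps(\ell/s)^{r/2},&r=1,2.\end{cases}
\]
\end{lem}

\begin{proof}
List $\cI$ as $i_1<\dots<i_m$. Its weights sum to zero. So \eqref{eq:swap} holds for $L_\cI$,
with the $k$th exchange acting on $X_{i_k},X_{i_{k+1}}$ and with
\[
\zeta_k=\tfrac12(w_{i_1}+\dots+w_{i_k})(\xi_{i_k}-\xi_{i_{k+1}}),\qquad
\Delta_kL_\cI=(w_{i_k}-w_{i_{k+1}})(\xi_{i_k}-\xi_{i_{k+1}}).
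\]
Here $|\zeta_k|_\infty\le CB\sqrt n$ and $|\Delta_kL_\cI|_\infty\le CBn^{-3/2}$. By summation by
parts, $\sum_k\zeta_k(\Delta_kL_\cI)^\top$ has mean $\vartheta\Sigma$. By (F2), it equals
$\vartheta\Sigma+\cO(\delta)$.

Fix a tensor $V$ of order $r$ with $|V|_\infty\le1$, and put
$\chi_u(y)=\ip{V}{\nabla^r\phi^u(x+y)}$. With $y=\sqrt{1-u}\,L_\cI$, we have
\[
2\frac{d}{du}\E\chi_u(y)=\E\ip{\vartheta\Sigma}{\nabla^2\chi_u(y)}
-(1-u)^{-1/2}\E\ip{L_\cI}{\nabla\chi_u(y)} .
\]
Apply \eqref{eq:swap} to the last term and expand to first order. By \eqref{eq:phiu}, the right
side is bounded in absolute value by
\[
Ct\Big(\frac{\ell}{s+u}\Big)^{1+r/2}
\Big\{\delta+B^3n^{-3/2}\Big(\frac{\ell}{s+u}\Big)^{1/2}\Big\}
\le Ct\delta\Big(\frac{\ell}{s+u}\Big)^{1+r/2},
\]
where we used $s\ge\eps^4$. Integrate over $u\in[0,1]$ and take the supremum over $V$.
\end{proof}

\begin{lem}[Localization near the boundary]\label{lem:local}
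Let $V=\cO(a)$, and let $E=\cO(\delta\sqrt\ell)$ be a vector, both functions of the data. Then
for $r=2,3$,
\[
\E\big[|V|_\infty|\nabla^r\phi(L_n+E)|_1\big]\le Cat(\ell/s)^{r/2}\,\ell\,(\sqrt s+\eps).
\]
\end{lem}

\begin{proof}
Outside an event of probability $n^{-2}$, we have $|V|_\infty\le Ca$ and
$|E|_\infty\le\eta:=C\delta\sqrt\ell$. By \eqref{eq:phi} and the Cauchy--Schwarz inequality, the
left side is at most
\[
Cat(\ell/s)^{r/2}\big\{\Prob(tL_n+\sqrt sZ\in A^{\sqrt s+\eta}\setminus A^{-\eta})+n^{-1}\big\}.
\]
Apply Lemma \ref{lem:block} to these two rectangles, with $\cI=\cI_0$, $r=0$ and $x=0$, and then
use (F1). The probability is at most
$C(\sqrt s+\eta)\sqrt\ell+C\eps\log n\le C\ell(\sqrt s+\eps)$.
\end{proof}

\begin{lem}[Cancellation of first-order terms]\label{lem:parity}
If $A$ is symmetric and $\Psi$ is a local sum, then
\[
|\E\ip{\Psi}{\nabla^2\phi(L_n)}|+|\E\ip{R_n}{\nabla\phi(L_n)}|\le Ct\eps^2/s .
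\]
\end{lem}

\begin{proof}
Each term of $\Psi$ or $R_n$ involves two indices, so it avoids at least one of
$\cI_1,\cI_2,\cI_3$. Assign it to the first block that it avoids. Fix a block $\cI$, and let
$\Psi^*$ and $R^*$ be the sums of the terms assigned to it. By (F2), $\Psi^*=\cO(\delta)$ and
$R^*=\cO(\delta\sqrt\ell)$.

These two sums and $L^*=L_n-L_\cI$ are jointly independent of $L_\cI$. By Lemma \ref{lem:block},
replacing $\nabla^r\phi(L_n)$ by $\nabla^r\phi^1(L^*)$ in the two expectations costs at most
\[
C\delta\cdot t\eps\ell/s+C\delta\sqrt\ell\cdot t\eps(\ell/s)^{1/2}\le Ct\eps^2/s .
\]

The function $\phi^1$ is even. The law of $L^*$ is symmetric, because the complement of $\cI$ is
invariant under reversal. Hence $\E\nabla^3\phi^1(L^*)=0$. For a pair $i<k$ outside $\cI$, define
$\chi(x)=\E\phi^1(L^*-w_i\xi_i-w_k\xi_k+x)$. By \eqref{eq:phiu} with $r=4$,
\[
|\nabla^3\chi(x)|_1\le\Lambda:=CtB\ell^2/\sqrt n\qquad\text{whenever }|x|_\infty\le4B/\sqrt n .
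\]
Put $u=w_i\xi_i$ and $u'=w_k\xi_k$, and condition on $X_i,X_k$. For a term $\Psi_i$ of $\Psi^*$,
take $k=i+1$. Since $\E\Psi_i=0$,
\[
|\E\ip{\Psi_i}{\nabla^2\phi^1(L^*)}|=|\E\ip{\Psi_i}{\nabla^2\chi(u+u')-\nabla^2\chi(0)}|
\le CB^3n^{-3/2}\Lambda .
\]
Since $f$ has mean zero in each argument, a term of $R^*$ contributes
\[
c_n\big|\E\ip{f(X_i,X_k)}{\nabla\chi(u+u')-\nabla\chi(u)-\nabla\chi(u')+\nabla\chi(0)}\big|
\le CB^3n^{-5/2}\Lambda .
\]
There are at most $n$ terms of the first kind and $n^2$ of the second. Their total is at most
$CtB^4\ell^2/n\le Ct\eps^2$. Summing over the three blocks completes the proof.
\end{proof}

\end{document}
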